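# Asymptotically exact distribution of Green's functions on a disordered Cayley tree and the sharp limits of the forward scattering approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

The probability density of the real two-point Green's function $G$ of the Anderson model on a Cayley tree is obtained at any disorder, with a relative error $O(r^{-1/2})$ at distance $r$. A single formula covers typical values, large deviations on both sides, and the crossover to the $1/G^2$ tail. For box disorder at the band center the estimate is proved to be uniform in the disorder strength $W$. This determines the ratio of the true density to that of the forward scattering approximation (FSA) for any relation between large $r$ and large $W$. FSA is shown to be asymptotically exact in total variation if and only if $r\ll W^4$. For the values of $G$ that dominate the moment of order $0<s<1$, the condition is $r\ll W^{2(1-s)}$. FSA also fails for small $|G|$, where it underestimates the probability because of resonances in the side branches.

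## 1 Introduction

The forward scattering approximation (FSA) is a standard first step in the study of strongly disordered single-particle and many-body systems [1,2]. It replaces the Green's function by a sum, over shortest paths, of products of the bare locators $1/(E-\varepsilon_p)$. On a Cayley tree with branching number $K$ there is one such path. Let it contain $r$ sites, let the hopping be 1, and let $\varepsilon_p$ be uniform in $[-W/2,W/2]$. At $E=0$, FSA gives for $y=\ln|G|$ the density

$$P_{\rm FSA}(y)=\frac{z^{r-1}e^{-z}}{(r-1)!},\qquad z=y+r\ln(W/2)>0. \tag{1}$$

Nosov, Khaymovich, Kudlis and Kravtsov [3] tested this formula. Using supersymmetry and assuming a spectral gap, they obtained $\langle|G|^{2\beta}\rangle\simeq c_\beta\epsilon_\beta^r$ for $0<\beta<1/2$. Here $\epsilon_\beta$ is the largest eigenvalue of the linearized transfer-matrix (TM) equation of Abou-Chacra, Thouless and Anderson [4]. This gave $\ln P(y)$ to leading order in $r$. From a $K$-independent approximation for $\epsilon_\beta$ they concluded that FSA overestimates the probability of large $|G|$ but describes typical and small $|G|$ well. The density itself, and the distance at which FSA fails, were not determined.

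Other work supplies parts of the picture. The exponential decay rate of the moments is known to exist [5]. The TM operator has been analyzed rigorously at large $K$ [6,7] and used to locate the localization transition [8,9]. Since $1/G$ is an entry of a product of random matrices, the theorems of Xiao, Grama and Liu [10] give sharp probabilities of fixed intervals of $y$ at fixed disorder. They apply for $\beta<0$ and for sufficiently small $\beta>0$. They do not reach the resonant region near $\beta=1/2$, and they are not uniform in $W$, as a comparison with FSA requires.

In this paper we find both the density and the limits of FSA. We write $s=2\beta$, $\epsilon(s)=\epsilon_\beta$ and $\Lambda=\ln\epsilon$.

**The first result** holds for any $K\ge2$, any disorder strength and any energy inside the spectrum, under the conditions of Section 2. The moments are finite exactly for $-1<s<1$, and

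$$\langle|G|^s\rangle=\frac{a(s)}{1-s}\,\epsilon(s)^r\,[1+O(\theta^r)],\qquad\theta<1, \tag{2}$$

where $a$ and $\epsilon$ are positive and analytic on $(-1,1]$. For any fixed $B$, uniformly in $y\ge-Br$,

$$P(y)=a(s)\,\epsilon(s)^r e^{-sy}\,\mathcal M\,[1+O(r^{-1/2})], \tag{3}$$

where

$$\begin{cases} r\Lambda'(s)=y,\quad \mathcal M=\tfrac12e^{\xi^2}\operatorname{erfc}\xi,\quad \xi=(1-s)\sqrt{r\Lambda''(s)/2}, & y\le0,\\[3pt] s=1,\quad \mathcal M=\tfrac12\operatorname{erfc}\!\big(-y/\sqrt{2r\Lambda''(1)}\big), & y\ge0.\end{cases} \tag{4}$$

**The second result** concerns the box distribution at $E=0$ and fixed $K\ge2$. Define $\lambda=(2/W)^2$, $\ell=\ln(1/\lambda)$ and

$$\Delta(s)=\frac\pi2(1-s)\tan\frac{\pi s}{2}\,\big[\lambda^{1-s}+(K-1)\lambda\big],\qquad \kappa=\Delta'(0)=\frac{\pi^2K}{W^2}. \tag{5}$$

Let $r,W\to\infty$ with any relation between them, and fix a small $\gamma>0$. If $\frac12+\gamma\le z/r=o(\ell)$, then with $s_0=1-r/z$,

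$$\ln\frac{P}{P_{\rm FSA}}=-r\Delta(s_0)[1+o(1)]-\frac{r\kappa^2}{2}[1+o(1)]+o(1). \tag{6}$$

If instead $\nu=z/(r\ell)\ge\gamma$, then

$$\ln\frac{P}{P_{\rm FSA}}=-r\mathcal D(\nu)[1+o(1)],\qquad \mathcal D(\nu)=1+\ln\nu-\min_{p\ge0}\Big[p\nu+\ln\frac{1-e^{-p}}{p}\Big]>0. \tag{7}$$

The total variation distance between the two distributions is

$$\frac12\int|P-P_{\rm FSA}|\,dy=\operatorname{erf}\Big(\frac{\pi^2K\sqrt r}{\sqrt8\,W^2}\Big)+o(1). \tag{8}$$

The derivation has three parts. Sections 2 and 3 control the moments for complex $s$. Section 4 makes this control uniform at strong disorder and expands $\epsilon(s)$. Section 5 inverts the Mellin transform and compares the result with Eq. (1). The general strategy is the spectral method for products of random matrices [11], combined with the usual treatment of a pole near a saddle point [12].

## 2 TM operator and the renormalized disorder

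Let $F(v)$ be the density of $v=2(E-\varepsilon)/W$, and write $|x|_a=\max(|x|,a)$. We assume $K\ge2$ and two conditions:

1. $F(v)$ and the total variation of $F$ on $[v,v+1]$ are at most $C|v|_1^{-2}$.
2. $F>0$ on some interval inside $|v|<2\sqrt{K\lambda}$.

The Gaussian and Cauchy distributions satisfy both at every energy. The box distribution satisfies both for $|E|<W/2+2\sqrt K$.

We treat two settings in parallel. At *fixed disorder*, the positive constants $C,c$ may depend on $F$ and $\lambda$. At *strong disorder*, $F=\frac12$ on $[-1,1]$, $\lambda\to0$, and the constants do not depend on $\lambda$. In both settings they may depend on $K$ and $\gamma$. The notation $X\asymp Y$ means $cY\le X\le CY$.

The cavity Green's functions, multiplied by $2/W$, obey the equation in distribution [4]

$$g=\frac{\lambda}{v-g_1-\dots-g_K}. \tag{9}$$

As in Ref. [3], we take the branches attached to the path to be in a real stationary state: their cavity functions are independent and solve Eq. (9). A solution exists by Schauder's theorem, because the recursion maps the weakly compact convex set of laws with ${\rm Prob}(|g|>X)\le2\lambda\max F/X$ continuously into itself. Our results hold for every solution. In the localized phase, the boundary value at $E+i0$ on the infinite tree provides one.

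Let $\rho$ and $\tilde\rho$ be the densities of $v$ minus $K-1$ and $K$ independent copies of $g$, respectively. The density of $g$ is $f(g)=\lambda g^{-2}\tilde\rho(\lambda/g)$.

Since $\tilde\rho\le\max F$, we have $f\le C\lambda/g^2$. If $K+1$ terms add up to $v$, one of them has modulus at least $|v|/(K+1)$, and so $\tilde\rho\le C|v|_1^{-2}$. Inserting this back into $f$ gives

$$f(g)\le\frac{C\lambda}{\lambda^2+g^2}. \tag{10}$$

The same bound holds for the density of a sum of at most $K$ copies of $g$. Convolving it with $F$ and with the measure $F'$, we find

$$\rho(v)+\int_v^{v+1}|\rho'|+\lambda|\rho'(v)|\le C|v|_1^{-2}, \tag{11}$$

and likewise for $\tilde\rho$.

For a lower bound, note that the support of $f$ is invariant under $g\mapsto\lambda/(v-Kg)$ for every $v$ in the interval of condition 2. This Möbius map is elliptic. For all but countably many such $v$, the orbit of a given point avoids infinity and is dense. Hence $f$ has full support, and the continuous functions $\rho,\tilde\rho$ are positive everywhere. Then $f(g)\ge c/g^2$ for $|g|\ge1$, so that at fixed disorder

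$$\rho(v),\ \tilde\rho(v)\ge c|v|_1^{-2}. \tag{12}$$

Now follow the path from the root, site 1, to site $r$. The Green's function factorizes into cavity functions along the path, which gives

$$z=-\sum_{p=1}^r\ln|u_p|,\qquad u_p=w_p-x_{p-1},\qquad x_p=\lambda/u_p,\qquad x_0=0.$$

The $w_p$ are independent, with density $\rho$ for $p<r$ and $\tilde\rho$ for $p=r$. Define

$$\begin{aligned}(T_s\varphi)(x)&=\int\rho(x+u)\Big(\frac{|x|_1}{|u|_\lambda}\Big)^{s}\varphi(\lambda/u)\,du,\\ \chi_s(x)&=(1-s)|x|_1^s\int\tilde\rho(x+u)|u|^{-s}du.\end{aligned} \tag{13}$$

Because $|\lambda/u|_1/|u|_\lambda=1/|u|$, the weights telescope, and

$$\langle|G|^s\rangle=\lambda^{sr/2}\,\frac{N_r(s)}{1-s},\qquad N_r(s)=(T_s^{r-1}\chi_s)(0). \tag{14}$$

Up to conjugation by $|x|_1^s$, $T_s$ is the real-space form of the linearized TM operator [4,6]. Its leading eigenvalue $\mu(s)$ is related to that of Ref. [3] by $\epsilon(s)=\lambda^{s/2}\mu(s)$. By Eq. (12), the integral over the last site diverges for real $s\ge1$ and $s\le-1$.

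## 3 Moments of the real Green's function

Write $s=\sigma+it$ and $\delta=1-\sigma$. We introduce a scale $b$, equal to 1 at fixed disorder and to $1/(|\delta|+1/\ell)$ at strong disorder. The goal of this section and of Section 4.1 is to prove two properties, uniformly for real $\sigma_*\in[-1+\gamma,1]$, with $b$ evaluated at $\sigma_*$.

**(P1)** For some small $c_1>0$, in the disc $|s-\sigma_*|\le c_1/b$,

$$N_r(s)=A(s)\mu(s)^{r-1}+O\big(\theta^r\mu(\sigma_*)^{r-1}\big). \tag{15}$$

Here $A(s)$ and $\ln[\mu(s)/\mu(\sigma_*)]$ are analytic and bounded by $C$. Moreover $A(\sigma_*)\ge c$, $\mu(\sigma_*)\asymp b$ and $(\ln\mu)''(\sigma_*)\ge cb^2$.

**(P2)** For every $\tau>0$ there is $\theta<1$ such that, for $b|t|\ge\tau$ and all large $r$,

$$|N_r(\sigma_*+it)|\le C\theta^r\mu(\sigma_*)^{r-1}(b|t|)^{-2}. \tag{16}$$

Property (P1) gives Eq. (2) with $a=A/\mu$.

In Sections 3.1–3.3 we take $\sigma\ge-1+\gamma/2$, with $\sigma\le3/2$ at fixed disorder and $\sigma\le1+1/\ell$ at strong disorder. Then $\lambda^\delta\le C$ and $\int_{|u|<1}|u|_\lambda^{-\sigma}du\le Cb$. The symbol $\|\cdot\|$ denotes the supremum norm.

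### 3.1 Integration over one site

Split the integral for $T_\sigma1(x)$ into four regions: $|u|<1$, $1<|u|<|x|/2$, $|u|\asymp|x|_1$ and $|u|>2|x|_1$. By Eq. (11) they contribute at most $Cb|x|_1^{\sigma-2}$, $C|x|_1^{-1/3}$, $C$ and $C|x|_1^{-1}$, respectively. Therefore

$$\|T_s\|\le Cb, \tag{17}$$

and $T_s$ is analytic in $s$.

The same estimates give two tail bounds for $X\ge1$. The region $|\lambda/u|>X$ contributes at most $C\lambda^\delta/X\le C/X$. If $|x|\le X$, the region $|u|>2X$ contributes at most $C|x|_1^\sigma X^{-1-\sigma}\le CX^{-\gamma/2}$.

### 3.2 Integration over an intermediate site

To obtain a density we need decay in $t$. In the triple integral for $T_s^3\varphi$, discard the configurations in which $|x_1|>X$, $|x_2|>X$, $|u_2|>2X$ or $|u_3|>2X$. By Section 3.1 their total weight is at most $Cb^2X^{-\gamma/2}$.

In what remains, $u_2$ enters only through

$$\int_{\lambda/X\le|u|\le2X}\rho(x_1+u)\,\rho(u_3+\lambda/u)\,|u|^{1-\sigma}\,|u|^{-1-it}\,du .$$

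The product of the first three factors has supremum and total variation at most $CX^2$. The last factor has a primitive bounded by $1/|t|$. Integration by parts thus bounds the integral by $CX^2/|t|$.

The integral over $u_1$, the factor $|x_1|_1^\sigma$ and the integral over $u_3$ are at most $Cb$, $X^2$ and $CbX^2$. Choosing $X=(b|t|)^{1/7}$, we obtain

$$\|T_s^3\|\le Cb^3(b|t|)^{-\gamma/14},\qquad b|t|\ge1. \tag{18}$$

### 3.3 Integration over the last site

Integration by parts on $|u|<1/2$ gives

$$\begin{aligned}\frac{\chi_s(x)}{|x|_1^{s}}={}&(1-s)\int_{|u|>1/2}\tilde\rho(x+u)|u|^{-s}du+2^{s-1}\big[\tilde\rho(x+\tfrac12)+\tilde\rho(x-\tfrac12)\big]\\&-\int_{|u|<1/2}{\rm sgn}(u)\,|u|^{1-s}\tilde\rho'(x+u)\,du.\end{aligned} \tag{19}$$

This continues $\chi_s$ analytically through $s=1$, where $\chi_1=2|x|_1\tilde\rho(x)$. It also shows that $\|\chi_s\|\le C(1+|t|)$. For $\sigma>1$, the last term is estimated with the pointwise bound on $\tilde\rho'$ in Eq. (11) when $|u|<\lambda$, and with the integrated bound when $|u|>\lambda$.

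Once $\mu(\sigma)\asymp b$ is known, Eq. (18) and this bound prove (P2) for $b|t|$ above some large $\tau'$. It therefore suffices to show that

$$\|T_s^n\|\le C\theta^n\mu(\sigma)^n\qquad\text{for }\tau\le b|t|\le\tau'. \tag{20}$$

### 3.4 The leading eigenvalue at fixed disorder

Let $T_\sigma$ act on bounded continuous functions on the real line. By Eq. (11), it maps the unit ball into a set that is equicontinuous on bounded intervals. As $|x|\to\infty$, the weight of the region $|x+u|>|x|^{1/2}$ tends to zero, by the splitting of Section 3.1. Hence $T_\sigma\varphi(x)\to\varphi(0)$, uniformly over bounded sets that are equicontinuous at 0. By the Arzelà–Ascoli theorem, $T_\sigma^2$ is compact. By Eq. (12), it maps every nonzero $\varphi\ge0$ to a function with positive infimum.

The Krein–Rutman theorem [13] states that such an operator has a simple positive eigenvalue that is strictly larger in modulus than the rest of its spectrum. The eigenfunction $h_\sigma$ has positive infimum, and the dual eigenfunctional is strictly positive. This gives $\mu(\sigma)$ and the gap. It also gives $A(\sigma)>0$ for $\sigma\le1$, because then $\chi_\sigma>0$. Analytic perturbation theory [14] and compactness of the $\sigma$ interval yield (P1), except for the bound on $(\ln\mu)''$.

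For that bound and for Eq. (20), consider the two-step kernel

$$k_s(x,u')=\int\rho(x+u)\rho(u'+\lambda/u)|u|^{-s}du.$$

For $|x|,|u'|\le1$, the integrand of $k_\sigma$ exceeds a constant on $1\le u\le2$, where $u^{-it}$ oscillates. Hence $k_\sigma-|k_{\sigma+it}|\ge c\min(t^2,1)$ there. Furthermore, $T_\sigma$ applied to the indicator of $[-1,1]$ has positive infimum. Consequently

$$|\varphi|\le h_\sigma\quad\Longrightarrow\quad|T_{\sigma+it}^3\varphi|\le\mu(\sigma)^3\,[1-c\min(t^2,1)]\,h_\sigma. \tag{21}$$

This proves Eq. (20). At small $t$ it gives $|\mu(\sigma+it)|\le\mu(\sigma)(1-ct^2)$, and so $(\ln\mu)''\ge c$.

It remains to find the range of $\Lambda'$. By Eq. (12), for $|x|\le1$ the region $|u|>\max(1,\lambda)$ contributes at least $c/(1+\sigma)$ to $T_\sigma1(x)$, with $c$ independent of $\sigma$. This region is mapped back into $|x|\le1$. Thus $\mu(\sigma)\ge c/(1+\sigma)$, and $\Lambda'\to-\infty$ as $s\to-1$.

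At the other end we use the symmetry of Ref. [4]. Put $\psi_s=|x|_1^{-s}h_s$ for $\frac12\le s\le\frac32$, and consider the convergent integral

$$\iint\rho(u+u')\,|u|^{-s}\psi_s(\lambda/u)\,|u'|^{s-2}\psi_{2-s}(\lambda/u')\,du\,du'.$$

Integrating first over $u$ produces $\mu(s)$ times a single integral. Integrating first over $u'$ and substituting $u\to\lambda/u$ produces $\lambda^{1-s}\mu(2-s)$ times the same integral. Therefore

$$\epsilon(s)=\epsilon(2-s),\qquad\Lambda'(1)=0. \tag{22}$$

For $-Br\le y\le0$, the saddle point in Eq. (4) is thus unique and stays away from $-1$.

## 4 Strong-disorder expansion of $\epsilon(s)$

For the box distribution, $\rho(v)=\frac12{\rm Prob}(|v+\Sigma|<1)$, where $\Sigma$ is the sum of $K-1$ copies of $g$. Equation (10) gives

$$|\rho-F|\le\begin{cases}C\min\big(1,\lambda/\big||v|-1\big|\big),&|v|\le2,\\ C\lambda/v^2,&|v|>2,\end{cases}\qquad |\rho'|\le C\lambda\ \text{ for }|v|\le\tfrac34. \tag{23}$$

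The same bounds hold for $\tilde\rho$.

### 4.1 Reduction to a rank-one operator

We use the norm

$$\|\varphi\|_*=|\varphi(0)|+\sup_x\frac{|\varphi(x)-\varphi(0)|}{\min(1,|x|)}.$$

For all $t$,

$$\|T_s\varphi\|_*\le C\int_{|u|<1}|u|_\lambda^{-\sigma}|\varphi(\lambda/u)|\,du+C\sup_{|u|\ge1/2}|\varphi(\lambda/u)|. \tag{24}$$

Indeed, the supremum of $T_s\varphi$ is bounded as in Section 3.1. For $|x|\le\frac14$, the difference $\rho(x+u)-\rho(u)$ is $O(\lambda|x|)$ when $|u|\le\frac12$. The integral of its modulus over $[n,n+1]$ is $O(|x|\,|n|_1^{-2})$, which is summable against $|n|_1^{-\sigma}$. This bounds the difference quotient at 0.

Write $T_s=S+R$, where $S\varphi=\varphi(0)\,q$ and $q=T_s1$. Equation (24) gives $\|T_s\varphi\|_*\le Cb\|\varphi\|$ and

$$\|S\|_*\le Cb,\qquad\|R\|_*\le C\eta,\qquad\eta=\lambda\int_0^1|u|_\lambda^{-1-\sigma}du. \tag{25}$$

We have $\eta\le3\lambda^\delta$ for $\sigma\ge\frac12$, and $\eta\le(1+\ell)\max(\lambda^\delta,\lambda)$ in general. Hence $\eta/b\to0$ uniformly, even at $s=1$.

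The resolvent of $S$ is $\omega^{-1}[1+S/(\omega-q(0))]$. It is $O(1/b)$ when $\omega$ is at a distance of order $b$ from both 0 and $q(0)$. The Neumann series in $R$ therefore converges there, with two consequences.

First, for any fixed $c'>0$ and small $\lambda$, a contour integral gives $\|T_s^n\|_*\le C(|q(0)|+c'b)^n$.

Second, wherever $|q(0)|\ge cb$, there is a simple eigenvalue $\mu=q(0)+O(\eta)$. Its projector is $\Pi=S/q(0)+O(\eta/b)$, and $\|T_s^n-\mu^n\Pi\|_*\le C(c'b)^n$.

Evaluating $q(0)$ with Eq. (23), we find that both $q(0)$ and $\mu$ are given by

$$\mu_0(s)+O(\eta+\lambda\ell),\qquad\mu_0(s)=\int_0^\ell e^{-(1-s)w}dw=\frac{1-\lambda^{1-s}}{1-s}. \tag{26}$$

The function $\mu_0$ is essentially the approximation of Refs. [15,16].

We have $\mu_0(\sigma)\asymp b$. The ratio $\mu_0(\sigma+it)/\mu_0(\sigma)$ is the characteristic function of an exponential density truncated at $\ell$. In units of $b$, these densities form a relatively compact family in $L^1$ with uniformly exponential tails. Their variance is therefore of order $b^2$, and the modulus of the ratio stays below 1 uniformly for $b|t|\ge\tau$. This proves Eq. (20). Cauchy's estimate applied to $\ln(\mu/\mu_0)=o(1)$ proves the statements about $\mu$ in (P1).

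Finally, Eqs. (19) and (23) give $|\chi_s(x)-1|\le C[\min(1,|x|)+\lambda\ell]$ for bounded $t$. Hence

$$A=\frac{(\Pi T_s\chi_s)(0)}{\mu}=1+O(\eta/b+\lambda\ell)=1+o(1).$$

Properties (P1) and (P2) thus hold uniformly at strong disorder.

### 4.2 The leading corrections

Let $\gamma\le\delta\le2-\gamma$ and $|t|\le1$, so that $b\asymp1$. Define

$$j(x)=(1-s)\int F(x+u)|u|^{-s}du=\tfrac12\Big[(1+|x|)^{1-s}+{\rm sgn}(1-|x|)\,\big|1-|x|\big|^{1-s}\Big]. \tag{27}$$

Near zero $j=1+O(x^2)$, and at infinity $j=O(|x|^{-\sigma})$.

We claim that $q=|x|_1^sj/(1-s)+O(\eta')$ in the norm $\|\cdot\|_*$, where $\eta'=\ell(\lambda^\delta+\lambda)$. The cutoff in $|u|_\lambda$ acts only on $|u|<\lambda$ and contributes $O(\lambda^\delta)$. Replacing $\rho$ by $F$ contributes

$$|x|_1^s\int(\rho-F)(v)\,|v-x|^{-s}dv.$$

By Eq. (23) this is $O(\eta')$ for all $x$. For $|x|\le\frac14$ its derivative is $O(\lambda\ell)$. To see this, split $\rho-F$ smoothly into parts supported in $|v|\le\frac34$ and in $|v|\ge\frac12$. Put the derivative on $\rho-F$ in the first part and on $|v-x|^{-s}$ in the second.

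The eigenfunction normalized by $h(0)=1$ is therefore $|x|_1^sj+O(\eta')$. The error vanishes at 0, so applying $T_s$ to it gains a factor $\eta$. From $\mu=(T_sh)(0)$ we obtain

$$\mu=\frac{\langle j(\Sigma)\rangle}{1-s}+\int\rho(u)|u|^{-s}\,[j(\lambda/u)-1]\,du+O(\eta\eta'). \tag{28}$$

The integral describes resonances on the path. In it, $\rho$ may be replaced by $\frac12$ on the whole line, with an error $O(\lambda^{1+\delta})$ from $|u|\le\frac34$ and $O(\lambda^2)$ from the rest. It then equals $\lambda^{1-s}I_1$, with $I_1$ given in Eq. (29) below.

The first term describes the side branches. Singling out the largest summand, the density of $\Sigma$ at $x$ is $(K-1)\langle f(x-\Sigma')\,\mathbb 1\rangle$. Here $\Sigma'$ is the sum of the other $K-2$ variables, and $\mathbb 1$ requires $|x-\Sigma'|$ to exceed each of them in modulus. The averaged quantity is always at most $C\lambda/x^2$.

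For $|x|\ge\sqrt\lambda$, those variables are all smaller than $\lambda^{1/4}|x|$ except with probability $O(\lambda^{1/4})$. The density there is thus $(K-1)\lambda/(2x^2)\,[1+O(\lambda^{1/4})]$. The region $|x|<\sqrt\lambda$ contributes $O(\lambda^{3/2})$ to $\langle j(\Sigma)-1\rangle$. Hence

$$\langle j(\Sigma)\rangle=1+(K-1)\lambda I_2+O(\lambda^{5/4}).$$

The two constants are

$$I_1=\int_0^\infty x^{s-2}(j-1)\,dx=-\frac\pi2\tan\frac{\pi s}2,\qquad I_2=\int_0^\infty x^{-2}(j-1)\,dx=(1-s)I_1. \tag{29}$$

They follow from two beta-function integrals, valid for $-1<{\rm Re}\,p<0$:

$$\int_0^\infty\big[(1+w)^p-\mathbb 1_{w<1}(1-w)^p\big]\frac{dw}w=-\pi\cot\pi p,\qquad\int_1^\infty(w-1)^p\frac{dw}w=-\frac{\pi}{\sin\pi p}.$$

Half their sum, continued to $p=1-s$ by subtracting $w^p$ at infinity, is $I_1$ in the variable $w=1/x$. After an integration by parts, $I_2$ is $(1-s)/2$ times their difference at $p=-s$.

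Collecting the terms, we arrive at

$$(1-s)\mu(s)=1-\Delta(s)+O\big(\lambda^{5/4}+\ell^2\lambda^{2\delta}\big). \tag{30}$$

The large-disorder formula of Ref. [3] reproduces the term $\lambda^{1-s}$ in $\Delta$. It omits the term $(K-1)\lambda$, which comes from the renormalization $F\to\rho$. The omitted term is of the same order near $s=0$ and dominates for $s<0$.

## 5 Distribution of $G$ at large $r$

### 5.1 Inversion of the Mellin transform

Fix a real $\sigma\in[-1+\gamma,1)$, and evaluate $\Lambda'$ and $\Lambda''\asymp b^2$ at $\sigma$. Define $\mathcal R(t)$ by

$$\lambda^{itr/2}e^{-itr\Lambda'}\,\frac{N_r(\sigma+it)}{N_r(\sigma)}=e^{-r\Lambda''t^2/2}+\mathcal R(t).$$

For small enough $\tau$ and $b|t|\le\tau$, a Taylor expansion of (P1) gives

$$|\mathcal R(t)|\le C\big(b|t|+rb^3|t|^3\big)e^{-crb^2t^2}+C\theta^rb|t|. \tag{31}$$

The last term carries the factor $b|t|$ because the remainder is analytic and $\mathcal R(0)=0$. For $b|t|\ge\tau$, (P2) makes $\mathcal R$ integrable and exponentially small in $r$. Therefore

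$$\int\frac{|\mathcal R(t)|}{|\delta-it|}\,dt\le C\min\Big(\frac1{\sqrt r},\frac1{rb\delta}\Big).$$

Now invert Eq. (14) along ${\rm Re}\,s=\sigma$, using $(\delta-it)^{-1}=\int_0^\infty e^{-(\delta-it)w}dw$. For every real $y$,

$$P(y)=\lambda^{\sigma r/2}N_r(\sigma)e^{-\sigma y}\left\{\int_0^\infty e^{-\delta w}\phi(y-r\Lambda'-w)\,dw+O\Big(\frac{r^{-1/2}}{1+\delta b\sqrt r}\Big)\right\}, \tag{32}$$

where $\phi$ is the centered Gaussian density with variance $r\Lambda''$.

For $y<0$, choose $\sigma$ at the saddle point. The integral is then $\frac12e^{\xi^2}\operatorname{erfc}\xi\asymp1/(1+\delta b\sqrt r)$. For $y\ge0$, let $\sigma\to1$ and use Eq. (22). The integral becomes the second expression in Eq. (4), which is at least $\frac12$.

In both cases the relative error is $O(r^{-1/2})$, which proves Eq. (3). At strong disorder the error is uniform in $W$, as long as the saddle point stays away from $-1$.

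### 5.2 Comparison with FSA

Put $\zeta=z/r$, $\delta_0=1-s_0=1/\zeta$ and $\Gamma(s)=\ln[(1-s)\mu(s)]$. Stirling's formula gives

$$P_{\rm FSA}=\frac{e^{r(1+\ln\zeta-\zeta)}}{\zeta\sqrt{2\pi r}}\,[1+O(1/r)].$$

**Derivation of Eq. (6).** Here $\delta_0\ell\to\infty$. Let $m=\min(\delta_0,1)$, and take $c_1\le1/20$. By Eq. (26), $|\Gamma|\le C\lambda^{0.9m}\to0$ in the disc $|s-s_0|\le c_1\delta_0$.

With $s=s_0+\delta_0w$, the true exponent $\ln\mu(s)-s\zeta$ exceeds the FSA exponent $1+\ln\zeta-\zeta$ by

$$-\ln(1-w)-w+\Gamma(s_0+\delta_0w).$$

By Cauchy's estimate, the $w$-derivatives of $\Gamma$ are $O(\lambda^{0.9m})$. The minimum is therefore reached at $w=o(1)$.

At this point $\Lambda''\simeq\zeta^2$, $a\simeq1/\mu\simeq1-s$ and $\xi\to\infty$. Hence $a\mathcal M\simeq1/(\zeta\sqrt{2\pi r})$, and the prefactors cancel:

$$\ln\frac P{P_{\rm FSA}}=r\Gamma(s_0)-\frac r2\,[\delta_0\Gamma'(s_0)]^2[1+o(1)]+o(1). \tag{33}$$

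Next we show that

$$\Gamma(s_0)=-\Delta(s_0)[1+o(1)],\qquad|\Delta(s_0)|\asymp|s_0|\lambda^m. \tag{34}$$

The second relation follows from Eq. (5). The first follows from Eq. (26) if $\delta_0\to0$, and from Eq. (30) if $s_0$ stays away from 0 and 1. In the disc $|s|\le\frac14$, Eq. (30) gives $\Gamma+\Delta=O(\lambda^{5/4})$. This function vanishes at $s=0$, since $\mu(0)=1$. By Schwarz's lemma it is $O(|s|\lambda^{5/4})$, which covers the remaining case.

For $|s_0|\ge\sqrt\lambda$, both $[\delta_0\Gamma']^2=O(\lambda^{1.8m})$ and $\kappa^2$ are $o(|\Delta(s_0)|)$. For $|s_0|\le\sqrt\lambda$, Cauchy's estimate gives $\Gamma'(s_0)=-\kappa[1+o(1)]$. In both cases Eq. (33) becomes Eq. (6).

**Derivation of Eq. (7).** Equation (3) can be written as

$$P\simeq a\,\mathcal M\,e^{-z}\exp\Big\{r\min_{s\le1}\big[\ln\mu(s)+(1-s)\zeta\big]\Big\}.$$

Put $1-s=p/\ell$. By Eq. (26), $\mu=\ell\,p^{-1}(1-e^{-p})[1+o(1)]$ for bounded $p$. Convexity keeps the minimizing $p$ bounded when $\nu\ge\gamma$. Also $a\asymp1/\ell$ and $cr^{-1/2}\le\mathcal M\le1$. Thus

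$$\ln(P/P_{\rm FSA})=-r[\mathcal D(\nu)+o(1)]+\ln\nu+O(\ln r).$$

The function $\mathcal D$ is positive, because $\min_p(p\nu-\ln p)=1+\ln\nu$ and $1-e^{-p}<1$. It equals $1+\ln\nu$ for $\nu\ge\frac12$. The last two terms are therefore negligible, and Eq. (7) follows.

**Derivation of Eq. (8).** Put $z=r+w\sqrt r$ with $w$ fixed. Passing to a subsequence, let $\kappa\sqrt r\to d\in[0,\infty]$.

If $d$ is finite, Eq. (6) gives $\ln(P/P_{\rm FSA})\to-dw-d^2/2$. Indeed, either $r=O(\ell^2)$ and all terms vanish, or $\ell s_0\to0$ and $\Delta(s_0)\simeq\kappa s_0$. The two densities of $w$ thus converge pointwise to unit Gaussians a distance $d$ apart. By Scheffé's lemma they converge in $L^1$, and their total variation distance tends to $\operatorname{erf}(d/\sqrt8)$.

If $d=\infty$, the ratio tends to zero at every $w$, and the distance tends to 1.

**The region $z/r\le1/2$.** Here we take $r\to\infty$ first, at fixed $\zeta$. By Eq. (3), $r^{-1}\ln P$ tends to $\min_{s>-1}[\ln\mu(s)-s\zeta]$. As $W\to\infty$, the convex function $\ln\mu$ tends to $-\ln(1-s)$ on $(-1,1)$. Its value and its tangent line at a point close to $-1$ bound the minimum from both sides, and

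$$\lim_{W\to\infty}\lim_{r\to\infty}\frac1r\ln P=\zeta-\ln2,\qquad\zeta\le\tfrac12. \tag{35}$$

For $\zeta<\frac12$ this exceeds the FSA value, which is $1+\ln\zeta-\zeta$ for $\zeta>0$ and $-\infty$ otherwise.

## 6 Conclusion and Discussion

Equation (3) replaces the large-deviation estimate of Ref. [3] by an asymptotic equality for the density. For $y\gg\sqrt r$ it gives the tail $a(1)\epsilon(1)^re^{-y}$, whose amplitude is set by the eigenvalue that enters the localization criterion $K\epsilon(1)=1$ [4]. At $|G|=1$ the density is half of the extrapolated tail. The crossover has a width of order $\sqrt r$ in $\ln|G|$.

At strong box disorder the limits of FSA are as follows.

| Values of $G$ | FSA is asymptotically exact | Beyond this range |
|---|---|---|
| Typical | if and only if $r\ll W^4$ | the two distributions become disjoint |
| Large, fixed $0<s_0<1$ | if and only if $r\ll W^{2(1-s_0)}$ | FSA overestimates |
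| Small, fixed $-1<s_0<0$ | if and only if $r\ll W^2$ | FSA underestimates |
| $\lvert G\rvert\ge1$ | never at large $r$ | FSA overestimates exponentially |

Two mechanisms produce these errors. A resonance on the path is compensated at the next site, as Anderson noted [1] and Ref. [3] emphasized. This gives the term $\lambda^{1-s}$ in Eq. (5). At $|G|=1$ it reduces the density by the factor $(2/e)^{r[1+o(1)]}$. The same ratio $2/e$ relates the exact large-$K$ threshold $4K\ln K$ [4,6] to Anderson's estimate $2eK\ln K$.

The second mechanism is a resonance in a side branch, which produces a large self-energy on the path and suppresses $G$. It gives the term $(K-1)\lambda$, the divergence of $\epsilon(s)$ at $s=-1$, and the lower tail in Eq. (35). An analogous divergence, with the same factor $(1-s)\tan(\pi s/2)$, was found for a one-dimensional model with weak Cauchy disorder [17]. On the tree it arises even for bounded disorder. The agreement with FSA at small $|G|$ reported in Ref. [3] therefore does not persist at large $r$.

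Our results concern the real Green's function with stationary side branches, which is the setting of Ref. [3]. We have not proved convergence of a finite tree to this state, and we have not treated the complex function $G(E+i0)$ in the delocalized phase. The explicit comparison with FSA is restricted to box disorder at $E=0$ and fixed $K$. Graphs with loops, where different paths interfere, remain open.
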